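\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclarePairedDelimiter\inner{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\begin{document}

\title{A counterexample to the strong reverse Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every sufficiently large $n$ there are an integral lattice $\lat \subset \R^n$ and a radius $r$ such that
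\[
|\{\vec{y} \in \lat : \|\vec{y}\| \le r\}| > \max_{\lat' \subseteq \lat} \frac{\vol\big(\gamma r B_2^{\rank(\lat')}\big)}{\det(\lat')}
\qquad \text{with } \gamma = \exp(c\sqrt{\log n}) \; .
\]
This refutes the strong reverse Minkowski inequality proposed by Dadush and Regev, according to which the opposite inequality always holds with a polylogarithmic $\gamma$. More generally, we show that the determinants of the densest sublattices of all ranks, known up to a factor of $1+o(1)$ per dimension, do not determine the number of lattice points in a ball, even up to a dilation by $\gamma$. In the other direction, a dilation by $O(n^{1/4}\log^2 n)$ always suffices.
\end{abstract}

\section{Introduction}

A lattice $\lat$ of \emph{rank} $n$ is a subgroup of a Euclidean space generated by $n$ linearly independent vectors. We identify its span with $\R^n$ when convenient. Its determinant $\det(\lat)$ is the volume of a fundamental domain in this span, and it is \emph{integral} if all inner products between its vectors are integers.

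We study the point-counting function
\[
N(r,\lat) := |\{\vec{y} \in \lat : \|\vec{y}\| \le r\}| \; .
\]
Minkowski's theorem, in the form given by van der Corput~\cite{vdC36}, states that $N(2r,\lat) \ge \vol(rB_2^n)/\det(\lat)$. One can apply this to any sublattice as well. So, let
\[
\delta_k(\lat) := \min_{\substack{\lat' \subseteq \lat\\ \rank(\lat') = k}} \det(\lat')^{1/k}
\qquad \text{and} \qquad
M(r,\lat) := \max_{0 \le k \le n} \frac{\vol(rB_2^k)}{\delta_k(\lat)^k} \; ,
\]
where the term with $k=0$ is one. We call $(\delta_1(\lat),\ldots,\delta_n(\lat))$ the \emph{spectrum of dense sublattices}. The best lower bound obtained in this way is
\begin{equation}
\label{eq:minkowski}
N(2r,\lat) \ge M(r,\lat) \; .
\end{equation}

Dadush and Regev~\cite[Section 9]{DR16} proposed that Eq.~\eqref{eq:minkowski} is always nearly tight, in the sense that
\begin{equation}
\label{eq:strong}
N(r,\lat) \le M(\gamma r,\lat)
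\end{equation}
for all $\lat \subset \R^n$ and $r > 0$, with $\gamma$ polylogarithmic in $n$. We refer to this as the \emph{strong reverse Minkowski inequality}. It says that short vectors occur in large numbers only when Minkowski's theorem forces them to. Consider $\Z^n$, for instance, and $1 \le r \le \sqrt{n}$. There are $\exp(O(r^2 \log n))$ points of length at most $r$, while a coordinate sublattice of rank about $r^2$ shows that $M(r,\Z^n) \ge \exp(\Omega(r^2))$. A dilation by $O(\sqrt{\log n})$ makes up the difference.

Our main result is that the strong reverse Minkowski inequality is false.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that for any $n$ and any $2 \le \gamma \le \exp(c\sqrt{\log n})$, there are an integral lattice $\lat \subset \R^n$ and a radius $r>0$ with
\[
N(r,\lat) \ge \exp\big(n^{c/\log \gamma}\big)
\qquad \text{and} \qquad
M(\gamma r,\lat) \le \exp(18\gamma^2) \; .
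\]
Moreover, Eq.~\eqref{eq:strong} fails for $\gamma = \exp(c\sqrt{\log n})$ and all sufficiently large $n$.
\end{theorem}

For polylogarithmic $\gamma$ the two sides of Eq.~\eqref{eq:strong} are therefore very far apart. The right-hand side is quasipolynomial in $n$, and the left-hand side is $\exp(n^{\Omega(1/\log\log n)})$.

One might try to repair Eq.~\eqref{eq:strong} by replacing $M$ with a different expression in the $\delta_k$. The next theorem shows that the problem lies with the spectrum itself.

\begin{theorem}
\label{thm:spectrum}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$, with $\gamma := \exp(c\sqrt{\log n})$. There are lattices $\lat_1, \lat_2 \subset \R^n$ of rank $n$ with
\[
\delta_k(\lat_1) \le \delta_k(\lat_2) \le (1+1/\gamma) \cdot \delta_k(\lat_1) \qquad \text{for all } 1 \le k \le n
\]
and yet $N(1,\lat_1) > N(\gamma,\lat_2)^{\gamma}$.
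\end{theorem}

Both theorems come from one construction. It gives a lattice that looks like $\Z^D$ out to a large radius $R$, although its rank is only polylogarithmic in $D$ when $R$ is fixed.

\begin{theorem}
\label{thm:construction}
There is a constant $C>0$ such that for any even integer $w \ge 2$ and any $R \ge 2$, there is a lattice $\lat$ of rank at most $(wR)^{C\log R}$, generated by unit vectors $\vec{u}_1,\ldots,\vec{u}_D$ with $e^w \le D \le (wR)^{Cw}$, with the following properties.
\begin{enumerate}
\item \label{item:orthogonal} $|\inner{\vec{u}_i,\vec{u}_j}| \le R^{-16}$ for all $i \ne j$.
\item \label{item:onto} Every $\vec{x} \in \lat$ with $\|\vec{x}\| \le 2R$ equals $\sum_i z_i \vec{u}_i$ for some $\vec{z} \in \Z^D$ with $\|\vec{z}\|^2 \le 2\|\vec{x}\|^2$.
\item \label{item:volume} $M(r,\lat) \le \exp(18r^2)$ for all $1 \le r \le R$.
\end{enumerate}
Furthermore, some dilate of $\lat$ is integral.
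\end{theorem}

Item~\ref{item:orthogonal} on its own is easy to achieve, by the Johnson--Lindenstrauss lemma. The difficulty is that the vectors $\vec{u}_i$ must generate a discrete group, and one with no short vectors besides the obvious ones.

Finally, in Section~\ref{sec:upper} we show that Eq.~\eqref{eq:strong} does hold with $\gamma = O(n^{1/4}\log^2 n)$. This improves on the value $O(\sqrt{n})$ that follows from Henk's inequality~\cite{Hen02} (see~\cite{DR16}).

\subsection{Some context: known converses and related constructions}

Eq.~\eqref{eq:strong} was put forward as a refinement of a conjecture of Dadush that involves only $\min_k \delta_k(\lat)$. Regev and Stephens-Davidowitz proved that conjecture. Their theorem is stated in terms of the Gaussian mass $\rho_\sigma(\lat) := \sum_{\vec{y} \in \lat} \exp(-\pi\|\vec{y}\|^2/\sigma^2)$.

\begin{theorem}[Reverse Minkowski theorem~\cite{RS24}]
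\label{thm:RM}
If $\lat$ has rank at most $n$ and all of its sublattices have determinant at least one, then $\rho_{1/t}(\lat) \le 3/2$ for $t := 10(\log n+2)$.
\end{theorem}

They later obtained the optimal order $t = O(\sqrt{\log n})$ for integral lattices~\cite{RS23}, and this order is now known for all lattices as in the theorem; see Letwin, Reis, and Rothvoss~\cite{LRR26}. These results locate the parameter at which the Gaussian mass of a given lattice becomes large, but they do not give a tight estimate of $N(r,\lat)$ for a given $r$ and $\lat$. The possibility of such an estimate in terms of the whole spectrum is listed among the directions for future work in~\cite{RS24}. A natural generalization of the reverse Minkowski theorem to arbitrary norms was already known to fail~\cite[Section 9]{DR16}. To our knowledge, no Euclidean counterexample to Eq.~\eqref{eq:strong} was known.

Our construction draws on ideas from coding theory and hardness of approximation. It starts from a random sublattice of $\Z^m$ with many nearly shortest vectors, in the spirit of the locally dense lattices of~\cite{Ajt98,Mic01,Kho05}. (Such lattices have recently been used to obtain large kissing numbers~\cite{LK26,BHLS26}.) We then take tensor powers of its $0/1$ vectors. For binary codes, Austrin and Khot~\cite{AK14} and Micciancio~\cite{Mic14} used tensor squares in this way, along with the fact that two independent codewords have a large joint support. Tensor powers of lattices were analyzed by Haviv and Regev~\cite{HR12} and by Wan~\cite{Wan26}, and symmetric tensors of higher order appear in the hardness results of Kudria and Luo~\cite{KL26}. The model for Theorem~\ref{thm:construction} is the ``short code'' of Barak et al.~\cite{BGH15}, which rests on optimal testing of Reed--Muller codes~\cite{BKS10}. That is a small quotient of $\mathbb{F}_2^D$ which locally resembles $\mathbb{F}_2^D$, with a similar trade-off between parameters.

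\section{Proof of Theorem~\ref{thm:construction}}
\label{sec:construction}

Apart from Eq.~\eqref{eq:minkowski}, we need one fact from the geometry of numbers. Below, $\U^*$ is the dual lattice, which consists of the vectors in $\spn(\U)$ having integer inner product with every vector of $\U$.

\begin{theorem}[\cite{Ban93}]
\label{thm:transference}
If $\U$ is a lattice of rank $k$ and every non-zero vector of $\U^*$ has length at least $\lambda$, then $\U$ contains $k$ linearly independent vectors of length at most $k/\lambda$.
\end{theorem}

Our starting point is the following lattice. A random choice works, as we check in Appendix~\ref{app:base}.

\begin{claim}
\label{clm:base}
Let $w \ge 2$ be even, let $B \ge w$ be an integer, and let $m := (3B)^{18}$. There are a prime $B < p \le m^w$ and a sublattice $\Lambda \subset \Z^m$ of index $p$ such that the following hold.
\begin{enumerate}
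\item[(a)] The set $A$ of vectors in $\Lambda \cap \{0,1\}^m$ with exactly $w$ ones has size at least $e^w$.
\item[(b)] Any non-zero $\vec{v} \in \Lambda$ with $\|\vec{v}\|_\infty \le B$ has $|\supp(\vec{v})| > w/2$.
\item[(c)] Any linearly independent $\vec{v},\vec{v}' \in \Lambda$ with $\|\vec{v}\|_\infty, \|\vec{v}'\|_\infty \le B$ have $|\supp(\vec{v}) \cup \supp(\vec{v}')| > 3w/2$.
\end{enumerate}
\end{claim}

Given $w$ and $R$, we set
\[
K := 4R^2 \; , \qquad \ell := \ceil{\log_2(100K)} \; , \qquad s := 8\ell \; , \qquad B := 2^s w^3 \; ,
\]
and we fix $m$, $p$, $\Lambda$, and $A$ as in Claim~\ref{clm:base}. For $j \ge 1$ and $\vec{z} \in \Z^A$, let
\[
\Phi_j(\vec{z}) := \sum_{\vec{a} \in A} z_{\vec{a}}\, \vec{a}^{\otimes j}
\qquad \text{and} \qquad
\T_j := \Phi_j(\Z^A) \subseteq \Lambda^{\otimes j} \subseteq \Z^{[m]^j} \; .
\]
Our lattice will be a dilate of $\T_s$.

It is instructive to see why $\Lambda$ itself is not good enough. Any $k$ coordinates support a rank-$k$ sublattice of $\Lambda$ with determinant at most $m^w$. For $k \approx w\log m$, such a sublattice accounts for as many points as there are in $A$, at the cost of a dilation by only $O(\sqrt{\log m})$. The full tensor power $\Lambda^{\otimes s}$ is no better, because it contains $\vec{a}^{\otimes (s-1)} \otimes \Lambda$. What we gain by keeping only the tensors $\vec{a}^{\otimes s}$ is a pair of linear relations, which we describe next.

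For a tensor $\vec{x} \in \R^{[m]^j}$, we write $\vec{x}_i$ for the \emph{slice} obtained by fixing the first index to be $i$, and $\vec{x}_{i,i'} := (\vec{x}_i)_{i'}$. Slices of tensors in $\Lambda^{\otimes j}$ lie in $\Lambda^{\otimes (j-1)}$ (where $\Lambda^{\otimes 0} := \Z$), and for $j \ge 2$ slices of tensors in $\T_j$ lie in $\T_{j-1}$. Every $\vec{x} \in \T_j$ is a symmetric tensor, and for $j \ge 2$ it satisfies
\begin{equation}
\label{eq:relations}
\vec{x}_{i,i'} = \vec{x}_{i',i}
\qquad \text{and} \qquad
\sum_{i' \in [m]} \vec{x}_{i,i'} = w\, \vec{x}_{i,i} \; ,
\end{equation}
since each generator $\vec{a}^{\otimes j}$ does.

The generators are also nearly orthogonal. By (c), distinct $\vec{a},\vec{b} \in A$ have $\inner{\vec{a},\vec{b}} < w/2$, so that $0 \le \inner{\vec{a}^{\otimes j},\vec{b}^{\otimes j}} \le 2^{-j}w^j$. Expanding the square and using $\|\vec{z}\|_1^2 \le |\supp(\vec{z})| \cdot \|\vec{z}\|^2$, we get
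\begin{equation}
\label{eq:isometry}
\|\vec{z}\|^2 \le 2\|\Phi_j(\vec{z})\|^2/w^j \qquad \text{whenever } |\supp(\vec{z})| \le 2^{j-1} \; .
\end{equation}
We will often use that $|\supp(\vec{z})| \le \|\vec{z}\|_1 \le \|\vec{z}\|^2$ for integer vectors.

\subsection{Tensors with few non-zero slices}

\begin{claim}
\label{clm:few_slices}
Let $j \ge 1$ and let $\vec{x} \in \Lambda^{\otimes j}$ be non-zero. Then $\|\vec{x}\|^2 \ge (w/2)^j$. Moreover, if at most $3w/2$ of the slices $\vec{x}_i$ are non-zero and
\begin{equation}
\label{eq:not_huge}
\|\vec{x}\| \le \frac{B}{2w} \cdot (w/2)^{(j-1)/2} \; ,
\end{equation}
then $\vec{x} = \vec{v} \otimes \vec{x}'$ for some $\vec{v} \in \Lambda$ with $\|\vec{v}\| \le B$ and some $\vec{x}' \in \Lambda^{\otimes(j-1)}$.
\end{claim}
\begin{proof}
We use induction on $j$, so we may assume that non-zero elements of $\Lambda^{\otimes (j-1)}$ have squared length at least $(w/2)^{j-1}$. (This is trivial for $j=1$.)

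We prove the second statement first. Let $\U$ be the intersection of $\Lambda$ with the span of the vectors $\vec{x}(\cdot,i_2,\ldots,i_j) \in \R^m$, and let $k \ge 1$ be its rank. All of $\U$ is supported on the set of indices of non-zero slices, so $k \le 3w/2$. A basis $\vec{b}_1,\ldots,\vec{b}_k$ of $\U$ extends to a basis of $\Lambda$. Expanding $\vec{x}$ in that basis gives
\[
\vec{x} = \vec{b}_1 \otimes \vec{y}^{(1)} + \cdots + \vec{b}_k \otimes \vec{y}^{(k)}
\]
with $\vec{y}^{(1)},\ldots,\vec{y}^{(k)} \in \Lambda^{\otimes(j-1)}$ linearly independent, by the definition of $\U$. So, for any non-zero $\vec{f} \in \U^*$, the tensor $\sum_i f_i \vec{x}_i = \sum_h \inner{\vec{f},\vec{b}_h}\, \vec{y}^{(h)}$ is a non-zero element of $\Lambda^{\otimes(j-1)}$. Its length is at most $\|\vec{f}\|\|\vec{x}\|$ by Cauchy--Schwarz, and at least $(w/2)^{(j-1)/2}$. Eq.~\eqref{eq:not_huge} then gives $\|\vec{f}\| \ge 2w/B$. By Theorem~\ref{thm:transference}, $\U$ contains $k$ linearly independent vectors of length at most $B$, and (c) forces $k=1$. We take $\vec{v} := \vec{b}_1$ and $\vec{x}' := \vec{y}^{(1)}$.

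Now we bound $\|\vec{x}\|$ from below. The bound is immediate if more than $3w/2$ slices are non-zero. It is also immediate if Eq.~\eqref{eq:not_huge} fails, since $B \ge 2w^2$. In the remaining case $\vec{x} = \vec{v} \otimes \vec{x}'$ as above, and $\|\vec{v}\|^2 > w/2$ by (b).
\end{proof}

\subsection{All short vectors are sparse combinations}

The next claim is the heart of the proof. It shows that the squared radius up to which we understand $\T_j$, measured relative to the generators, grows by a factor of $5/4$ with each new tensor factor.

\begin{claim}
\label{clm:structure}
For $\ell \le j \le s$, let $\kappa_j := (4/5)^{s-j}K$. Any $\vec{x} \in \T_j$ with $\|\vec{x}\|^2 \le \kappa_j w^j$ equals $\Phi_j(\vec{z})$ for some $\vec{z} \in \Z^A$ with $\|\vec{z}\|^2 \le 2\|\vec{x}\|^2/w^j$.
\end{claim}
\begin{proof}
We use induction on $j$. Since $(4/5)^7 < 1/4$ and $K < 2^\ell$, we have $\kappa_\ell < 2^{-\ell}$. So, for $j = \ell$, Claim~\ref{clm:few_slices} shows that $\vec{x} = \vec{0}$.

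Let $j > \ell$. The plan is to decode the short slices of $\vec{x}$, glue the results together, and show that what is left is a multiple of a single generator. Let
\[
S := \{ i \in [m] : \|\vec{x}_i\|^2 > \kappa_{j-1} w^{j-1} \} \; ,
\]
so that $|S| \le 5w/4$. For $i \notin S$, the induction hypothesis gives $\vec{x}_i = \Phi_{j-1}(\vec{z}^{(i)})$ with $\|\vec{z}^{(i)}\|^2 \le 2\|\vec{x}_i\|^2/w^{j-1} \le 2K$. Hence
\[
\vec{x}_{i,i'} = \sum_{\vec{a} \in A} z^{(i)}_{\vec{a}} a_{i'}\, \vec{a}^{\otimes (j-2)} \qquad \text{for } i \notin S \text{ and } i' \in [m] \; .
\]
We substitute this into Eq.~\eqref{eq:relations} for $i,i' \notin S$. Each of the two resulting linear relations involves at most $4K \le 2^{j-3}$ of the tensors $\vec{a}^{\otimes(j-2)}$, and these are linearly independent by Eq.~\eqref{eq:isometry}. Comparing coefficients, we obtain
\[
z^{(i)}_{\vec{a}} a_{i'} = z^{(i')}_{\vec{a}} a_i
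\qquad \text{and} \qquad
z^{(i)}_{\vec{a}} = z^{(i)}_{\vec{a}} a_i
\qquad \text{for all } \vec{a} \in A \text{ and } i,i' \notin S \; .
\]
The first equation says that $z^{(i)}_{\vec{a}}$ is the same for all $i \in \supp(\vec{a}) \setminus S$. Call this value $z_{\vec{a}}$, and set $z_{\vec{a}} := 0$ if $\supp(\vec{a}) \subseteq S$. The second equation then shows that $z^{(i)}_{\vec{a}} = z_{\vec{a}} a_i$ for all $\vec{a} \in A$ and $i \notin S$. In particular,
\begin{equation}
\label{eq:budget}
\sum_{\vec{a} \in A} z_{\vec{a}}^2 \cdot |\supp(\vec{a}) \setminus S| = \sum_{i \notin S} \|\vec{z}^{(i)}\|^2 \le 2\|\vec{x}\|^2/w^{j-1} \le 2Kw \; .
\end{equation}

Next, consider the remainder $\vec{y} := \vec{x} - \Phi_j(\vec{z}) \in \T_j$. By construction, $\vec{y}_i = \vec{0}$ for $i \notin S$. Eq.~\eqref{eq:budget} gives $\|\vec{z}\|_1 \le 2Kw$, so that
\[
\|\vec{y}\| \le (\sqrt{K} + 2Kw) \cdot w^{j/2} \le 3K w^{1+j/2} \le \frac{B}{2w} \cdot (w/2)^{(j-1)/2} \; ,
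\]
where we used $3K \le 2^{(s-1)/2}$. Suppose that $\vec{y} \ne \vec{0}$. By Claim~\ref{clm:few_slices}, $\vec{y} = \vec{v} \otimes \vec{y}'$ with $\vec{v} \in \Lambda$ and $\|\vec{v}\| \le B$. Since $\vec{y}$ is symmetric, it is a scalar multiple of $\vec{v}^{\otimes j}$. The second relation in Eq.~\eqref{eq:relations} now reads
\[
v_i \sum_{i'} v_{i'} = w v_i^2 \qquad \text{for all } i \; .
\]
So, all non-zero coordinates of $\vec{v}$ are equal to $\theta := \sum_{i'} v_{i'}/w$, and therefore there are exactly $w$ of them. That is, $\vec{v} = \theta \vec{b}$ for a $0/1$ vector $\vec{b}$ with $w$ ones. As $\theta$ is an integer with $0 < |\theta| \le B < p$ and $\Lambda$ has prime index $p$, we have $\vec{b} \in \Lambda$, and thus $\vec{b} \in A$. Moreover, $\supp(\vec{b}) \subseteq S$, and $\vec{y}$ is an integer multiple of $\vec{b}^{\otimes j}$ because its entries are integers. We add this integer to $z_{\vec{b}}$, which does not affect Eq.~\eqref{eq:budget}.

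In either case, we now have $\vec{x} = \Phi_j(\vec{z})$ for an integer vector $\vec{z}$ satisfying Eq.~\eqref{eq:budget}. At most one $\vec{a} \in A$ has $|\supp(\vec{a}) \setminus S| \le w/8$, since two such vectors would have joint support of size at most $5w/4 + w/4$, contradicting (c). So, Eq.~\eqref{eq:budget} implies that $|\supp(\vec{z})| \le 16K+1 \le 2^{j-1}$, and Eq.~\eqref{eq:isometry} gives the required bound on $\|\vec{z}\|$.
\end{proof}

\subsection{There are no dense sublattices}

Let $\lat := w^{-s/2}\T_s$. It is generated by the $D := |A|$ unit vectors $\vec{u}_{\vec{a}} := w^{-s/2}\vec{a}^{\otimes s}$, and its dilate $\T_s$ is integral. We have $\rank(\lat) \le m^s$ and $e^w \le D \le m^w$, where $s = O(\log R)$ and $m \le (wR)^{O(1)}$. Item~\ref{item:orthogonal} holds because $2^{-s} \le R^{-16}$, and Item~\ref{item:onto} is the case $j=s$ of Claim~\ref{clm:structure}.

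It remains to prove Item~\ref{item:volume}. Fix $1 \le r \le R$, and let $\W \subseteq \lat$ be a sublattice of rank $k$ with $M(r,\lat) = \vol(rB_2^k)/\det(\W)$. We may assume that $k \ge 1$. We first show that $\W$ uses few coordinates. For a primitive vector $\vec{f} \in \W^*$, the sublattice $\W \cap \vec{f}^\perp$ has rank $k-1$ and determinant $\|\vec{f}\|\det(\W)$. So, the maximality of $\W$ implies that
\begin{equation}
\label{eq:dual_long}
\|\vec{f}\| \ge \frac{\vol(B_2^{k-1})}{r \cdot \vol(B_2^k)} \ge \frac{1}{r}\sqrt{\frac{k}{2\pi}} \; ,
\end{equation}
where we used $\vol(B_2^k)/\vol(B_2^{k-1}) = \int_{-\pi/2}^{\pi/2} \cos^k(x)\, dx \le \int_{\R} e^{-kx^2/2}\, dx$. The same bound then holds for every non-zero $\vec{f} \in \W^*$.

Let $\Sigma \subseteq [m]^s$ be the union of the supports of the vectors in $\W$, and let $P$ be the orthogonal projection onto $\spn(\W)$. For each $I \in \Sigma$, the standard basis vector $\vec{e}_I$ gives a non-zero vector $w^{s/2}P\vec{e}_I \in \W^*$. Since $\sum_I \|P\vec{e}_I\|^2 = k$, Eq.~\eqref{eq:dual_long} yields
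\begin{equation}
\label{eq:support}
|\Sigma| \le 2\pi r^2 w^s \; .
\end{equation}

This leaves room for only a few generators. The support of $\vec{u}_{\vec{a}}$ is the \emph{box} $\supp(\vec{a})^s$, which has $w^s$ points, and two distinct boxes share at most $2^{-s}w^s$ points. Call $\vec{a} \in A$ \emph{visible} if at least three quarters of its box lies in $\Sigma$. Let $q := \ceil{13r^2}$, and notice that $q2^{-s} \le 14R^{-14} \le 1/4$. If there were $q$ visible elements, each of their boxes would contain at least $w^s/2$ points of $\Sigma$ that lie in none of the other $q-1$ boxes, contradicting Eq.~\eqref{eq:support}. So, fewer than $13r^2$ elements are visible.

Now let $\vec{x} \in \W$ with $\|\vec{x}\| \le 2r$. By Item~\ref{item:onto}, $\vec{x} = \sum z_{\vec{a}}\vec{u}_{\vec{a}}$ with $\|\vec{z}\|^2 \le 8r^2$. If $z_{\vec{a}} \ne 0$, then the other terms of this sum cover at most a fraction $8r^2 2^{-s} \le 1/4$ of the box of $\vec{a}$, and $\vec{x}$ is non-zero on the rest of it. So, $\vec{z}$ is supported on the visible elements. Applying Eq.~\eqref{eq:minkowski} to $\W$ and counting the possible vectors $\vec{z}$, we conclude that
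\[
M(r,\lat) \le N(2r,\W) \le e^{8r^2}\Big(\sum_{z \in \Z} e^{-z^2}\Big)^{13r^2} \le e^{8r^2} \cdot 2^{13r^2} \le e^{18r^2} \; .
\]
This completes the proof of Theorem~\ref{thm:construction}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:spectrum}}

We will use a standard fact about orthogonal direct sums. If $\W \subseteq \lat \oplus \lat'$ is a sublattice and $\W'$ is its projection to the second summand, then $\rank(\W) = \rank(\W \cap \lat) + \rank(\W')$ and
\begin{equation}
\label{eq:direct_sum}
\det(\W) \ge \det(\W \cap \lat)\det(\W') \; .
\end{equation}
Indeed, equality would hold if we projected $\W$ orthogonally to $\W \cap \lat$ only, and projecting further cannot increase the determinant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the constant from Theorem~\ref{thm:construction}, and let $c := \min\{1/4, 1/(3C)\}$. We apply that theorem with $R := \gamma$ and with $w$ the least even integer that is at least $n^{c/\log\gamma}$. Since $w\gamma \le 3\gamma n^{c/\log\gamma} \le \gamma^3 n^{c/\log\gamma}$, the rank of the resulting lattice is at most
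\[
(w\gamma)^{C\log\gamma} \le n^{Cc}\exp(3C\log^2\gamma) \le n^{Cc+3Cc^2} \le n \; .
\]
After dilating it by a suitable $r>0$, we have an integral lattice $\lat$ with $N(r,\lat) \ge e^w$ and $M(\gamma r,\lat) \le \exp(18\gamma^2)$. To make the rank exactly $n$, we add orthogonal copies of $T\Z$ for an integer $T \ge 2\gamma r$. This does not change $M(\gamma r,\lat)$, by Eq.~\eqref{eq:direct_sum} and the inequality $\vol(B_2^{k+j}) \le 2^j\vol(B_2^k)$.

Finally, for $\gamma = \exp(c\sqrt{\log n})$ we have $n^{c/\log\gamma} = \gamma^{1/c} \ge \gamma^4$, which exceeds $18\gamma^2$ when $n$ is large.
\end{proof}

For Theorem~\ref{thm:spectrum}, the idea is to remove all short vectors by passing to a sublattice. Its index is too small to affect $\delta_k$ noticeably for large $k$, and a cubic summand hides the effect for small $k$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $\lat$ be the lattice from Theorem~\ref{thm:construction} with $R := \gamma^4$ and $w := 2\ceil{\gamma^4}$. Set $k_0 := \floor{\gamma^8}$ and $\eta := e^{-18}$. For $1 \le k \le k_0$, Item~\ref{item:volume} with $r = \sqrt{k}$ and the inequality $\vol(\sqrt{k}B_2^k) \ge 1$ give
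\begin{equation}
\label{eq:low_rank}
\delta_k(\lat) \ge \eta \; .
\end{equation}

By Item~\ref{item:onto}, $N(\gamma,\lat) \le (2D+1)^{2\gamma^2} \le \exp(O(\gamma^6\log\gamma))$. Choose a prime $q$ with $N(\gamma,\lat) < q \le 2N(\gamma,\lat)$. A non-zero $\vec{x} \in \lat$ of length at most $\gamma$ is not in $q\lat$, since otherwise $\vec{x}/q, 2\vec{x}/q,\ldots,\vec{x}$ would be $q$ lattice points of length at most $\gamma$. It therefore lies in the kernel of a uniformly random homomorphism $\lat \to \Z/q\Z$ with probability $1/q$. By the union bound, there is a sublattice $\lat' \subseteq \lat$ of index at most $q$ with no non-zero vector of length at most $\gamma$.

If $c$ is small enough, then $\rank(\lat) + k_0 \le \exp(O(\log^2\gamma)) \le n$. We define
\[
\lat_1 := \lat \oplus \eta\Z^{k_0} \oplus 2\gamma\Z^{j}
\qquad \text{and} \qquad
\lat_2 := \lat' \oplus \eta\Z^{k_0} \oplus 2\gamma\Z^{j} \; ,
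\]
with $j$ chosen so that both have rank $n$. For $k \le k_0$, Eqs.~\eqref{eq:direct_sum} and~\eqref{eq:low_rank} show that $\delta_k(\lat_1) = \delta_k(\lat_2) = \eta$. For $k > k_0$, we use that $\lat_2$ has index at most $q$ in $\lat_1$, so that
\[
1 \le \frac{\delta_k(\lat_2)}{\delta_k(\lat_1)} \le q^{1/k} \le \exp(O(\gamma^{-2}\log\gamma)) \le 1+1/\gamma
\]
for large $n$. On the other hand, $N(1,\lat_1) \ge \exp(\gamma^4)$, whereas
\[
N(\gamma,\lat_2) = N(\gamma/\eta,\Z^{k_0}) \le (2k_0+1)^{\gamma^2/\eta^2} \le \exp(O(\gamma^2\log\gamma)) \; . \qedhere
\]
\end{proof}

\section{An upper bound on the dilation factor}
\label{sec:upper}

In this section, we use Theorem~\ref{thm:RM} to limit how badly Eq.~\eqref{eq:strong} can fail.

\begin{theorem}
\label{thm:upper}
There is a constant $C>0$ such that for any lattice $\lat \subset \R^n$ and any $r>0$,
\[
N(r,\lat) \le M\big(Cn^{1/4}\log^2(2n) \cdot r,\ \lat\big) \; .
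\]
\end{theorem}
\begin{proof}
We may assume that $r=1$ and, after passing to a sublattice, that $\lat$ is generated by its vectors of length at most one and has rank $n \ge 1$. Let $t := 10(\log n+2)$ and $\sigma>0$. Let $\W \subseteq \lat$ maximize $(t\sigma)^{\rank(\W)}/\det(\W)$, where $\det(\{\vec{0}\}) := 1$, and let $k := \rank(\W)$. Write $\lat/\W$ for the projection of $\lat$ orthogonally to $\W$.

Comparing $\W$ with the sublattices of $\lat$ that contain it shows that $(t\sigma)^{-1}(\lat/\W)$ satisfies the hypothesis of Theorem~\ref{thm:RM}. Comparing $\W$ with its own sublattices shows the same for $t\sigma\W^*$. Hence $\rho_\sigma(\lat/\W) \le 3/2$ and, by the Poisson summation formula,
\[
\rho_\sigma(\W) \le \rho_{t^2\sigma}(\W) = \frac{(t^2\sigma)^k}{\det(\W)} \cdot \rho_{1/(t^2\sigma)}(\W^*) \le \frac{3}{2} \cdot \frac{(t^2\sigma)^k}{\det(\W)} \; .
\]
Since $\W$ is primitive, $\rho_\sigma(\lat) \le \rho_\sigma(\W)\rho_\sigma(\lat/\W)$ (see~\cite[Section 2]{RS24}). Therefore,
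\begin{equation}
\label{eq:gaussian}
\rho_\sigma(\lat) \le \frac{9}{4} \cdot \frac{(t^2\sigma)^k}{\det(\W)} \; .
\end{equation}

We now take $\sigma := n^{-1/4}$, which gives
\[
N(1,\lat) \le e^{\pi/\sigma^2}\rho_\sigma(\lat) \le e^{4\sqrt{n}} \cdot \frac{(t^2n^{-1/4})^k}{\det(\W)} \; .
\]
If $k \ge \sqrt{n}$, then this is at most $M(e^4t^2n^{1/4},\lat)$, because $\vol(B_2^k) \ge n^{-k/2}$. Otherwise, we add vectors of length at most one to $\W$ to get a sublattice $\W'$ of rank $k' := \ceil{\sqrt{n}}$ with $\det(\W') \le \det(\W)$. Then
\[
N(1,\lat) \le \frac{(e^4t^2)^{k'}}{\det(\W')} \le M(e^4t^2\sqrt{k'},\lat) \; ,
\]
and $\sqrt{k'} \le 2n^{1/4}$.
\end{proof}

Poisson summation also gives $\rho_\sigma(\lat) \ge \sigma^k/\det(\W)$ for every sublattice $\W$ of rank $k$. Together with Eq.~\eqref{eq:gaussian}, this means that the spectrum does determine the \emph{Gaussian mass}, up to a constant factor and a polylogarithmic change in $\sigma$. Theorem~\ref{thm:spectrum} thus marks a real difference between the Gaussian mass and the point count.

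\section{Open questions}

Let $\gamma(n)$ be the least factor for which Eq.~\eqref{eq:strong} holds for all lattices in $\R^n$ and all radii. We have shown that for large $n$,
\[
\exp(c\sqrt{\log n}) \le \gamma(n) \le Cn^{1/4}\log^2(2n) \; ,
\]
and we do not know which bound is closer to the truth. A version of Theorem~\ref{thm:construction} with rank polynomial in $w$ and $R$ would give $\gamma(n) \ge n^{\Omega(1)}$. It would also be interesting to find a quantity, necessarily finer than the spectrum, that captures $N(r,\lat)$ up to a polylogarithmic dilation.

Our examples do not bear on the question of~\cite{RS23,RS24} whether $\Z^n$ has the largest Gaussian mass among integral lattices, or among all lattices satisfying the hypothesis of Theorem~\ref{thm:RM}. The generators of the integral lattice $\T_s$ have squared length $w^s$, and there are at most $m^w$ of them. For large $w$, this is far too many for the sublattices of $\T_s$ to account for, but far fewer than a cubic lattice of the same rank has within that radius.

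\appendix

\section{Proof of Claim~\ref{clm:base}}
\label{app:base}

Let $Q := 3B$, so that $m = Q^{18}$. Choose a prime $p$ with $Q^{16w} \le p \le 2Q^{16w}$. Notice that $2B^2 < p \le m^w$. For a uniformly random $\vec{\alpha} \in (\Z/p\Z)^m$, let
\[
\Lambda := \{\vec{v} \in \Z^m : \inner{\vec{\alpha},\vec{v}} \equiv 0 \bmod p\} \; .
\]
Call $\vec{v} \in \Z^m$ \emph{small} if $\|\vec{v}\|_\infty \le B$. A non-zero small vector lies in $\Lambda$ with probability $1/p$. Two linearly independent small vectors have a non-zero $2 \times 2$ minor of absolute value at most $2B^2$. They therefore remain independent modulo $p$, and both lie in $\Lambda$ with probability $1/p^2$.

There are at most $(mQ)^{w/2} \le Q^{10w}$ small vectors with support of size at most $w/2$, so (b) fails with probability at most $Q^{-6w}$. There are at most $(mQ^2)^{3w/2} = Q^{30w}$ pairs of small vectors with joint support of size at most $3w/2$, so (c) fails with probability at most $Q^{-2w}$.

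For (a), notice that $|A|$ is a sum of pairwise independent indicator variables. Since $w \le Q/3$, its mean is
\[
\mu := \frac{1}{p}\binom{m}{w} \ge \frac{(m/w)^w}{p} \ge \frac{(3Q)^w}{2} \; .
\]
As $Q \ge 6$ and $w \ge 2$, we have $\mu \ge 162$ and $\mu/2 \ge e^w$. By Chebyshev's inequality, (a) fails with probability at most $4/\mu$.

The three failure probabilities sum to less than one, so some $\vec{\alpha}$ satisfies (a), (b), and (c). By (b), this $\vec{\alpha}$ is non-zero, so $\Lambda$ has index $p$. \qed

\end{document}
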